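\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}

\title{Spanning $k$-strong tournaments in $(2k-1)$-strong semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\begin{document}
\maketitle

\begin{abstract}
A digraph is {\em semicomplete} if any two of its vertices are adjacent, and a {\em tournament} is a semicomplete digraph without 2-cycles.
Guo [Discrete Appl. Math. 79 (1997), 119--125] showed that, for $k\ge2$, every $(3k-2)$-strong semicomplete digraph contains a spanning $k$-strong tournament.
A conjecture of Jackson and Thomassen predicts that $2k$ suffices in place of $3k-2$.
Bang-Jensen and Jord\'an [Discrete Math. 310 (2010), 1424--1428] conjectured that $2k-1$ suffices when there are at least $2k+1$ vertices, which would be best possible.
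We prove the conjecture of Bang-Jensen and Jord\'an for all $k\ge10^6$.
For every $k$, we also prove that $2k$ suffices when there are at least $8k$ vertices, and that $\lfloor5k/2\rfloor$ always suffices.
Consequently, the conjecture of Jackson and Thomassen holds for all but at most finitely many semicomplete digraphs.
\end{abstract}

\section{Introduction}
All digraphs here are finite and have neither loops nor parallel arcs. Terms that we do not define can be found in \cite{BG09}.
The vertex set of a digraph $D$ is denoted by $V(D)$, and the arc from $u$ to $v$ by $uv$.
A {\em digon} is a pair of opposite arcs, and an arc that lies in no digon is {\em single}.
A digraph is {\em semicomplete} if any two vertices are joined by at least one arc. A {\em tournament} is a semicomplete digraph with no digon.

A digraph is {\em $k$-strong} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted.
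An {\em orientation} of a digraph is obtained by deleting one arc from each digon. Thus the orientations of a semicomplete digraph are its spanning tournaments.
The following conjecture is due to Jackson and Thomassen.

\begin{conj}[\cite{Thomassen1989}]\label{conj:JT}
Every $2k$-strong digraph has a $k$-strong orientation.
\end{conj}

For digraphs without single arcs, Thomassen \cite{Thomassen2015} settled the case $k=2$, and Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV2025} showed that connectivity $320k^2$ is enough for every $k$.
For semicomplete digraphs, the best general bound so far is that of Guo.

\begin{thm}[\cite{Guo1997}]\label{thm:Guo}
For $k\ge2$, every $(3k-2)$-strong semicomplete digraph contains a spanning $k$-strong tournament.
\end{thm}

Bang-Jensen and Jord\'an \cite{BJ2010} constructed infinitely many $(2k-2)$-strong semicomplete digraphs with no spanning $k$-strong tournament. They conjectured that these examples are extremal.

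\begin{conj}[\cite{BJ2010}]\label{conj:BJ}
Every $(2k-1)$-strong semicomplete digraph $D$ with $|V(D)|\ge2k+1$ contains a spanning $k$-strong tournament.
\end{conj}

Conjecture \ref{conj:BJ} was proved for $k=2$ in \cite{BJ2010}, and for $k=3$ and $|V(D)|\ge9$ by Wang, Qi and Yan \cite{WQY2024}.
More recently, the analogous question for arc-connectivity was treated in \cite{ZBZY2026a}, and the bounds $4k+1$ and $5k$ were obtained for two larger classes of digraphs in \cite{ZBZY2026b}.
Bang-Jensen and Wei \cite{BW2026} found sharp degree conditions for a $k$-strong orientation; their paper also describes the present state of both conjectures.

Our main result confirms Conjecture \ref{conj:BJ} for all large $k$ and all orders.

\begin{thm}\label{thm:main}
Let $k\ge10^6$, and let $D$ be a $(2k-1)$-strong semicomplete digraph with $|V(D)|\ge2k+1$. Then $D$ contains a spanning $k$-strong tournament.
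\end{thm}

Both conditions on $D$ are sharp. The examples in \cite{BJ2010} show this for the connectivity, and a $k$-strong tournament needs at least $2k+1$ vertices.
The next two theorems put no restriction on $k$.

\begin{thm}\label{thm:52}
Every $\lfloor5k/2\rfloor$-strong semicomplete digraph contains a spanning $k$-strong tournament.
\end{thm}

\begin{thm}\label{thm:8k}
Every $2k$-strong semicomplete digraph $D$ with $|V(D)|\ge8k$ contains a spanning $k$-strong tournament.
\end{thm}

Theorem \ref{thm:52} improves Theorem \ref{thm:Guo} for all $k\ge5$.
By Theorems \ref{thm:main} and \ref{thm:8k}, Conjecture \ref{conj:JT} holds, for all $k$, for every semicomplete digraph of order at least $8\cdot10^6$.

\begin{remark}
{\rm
We do not prove Conjecture \ref{conj:BJ} for every $k$. Our lemmas also give it for $k\le3$, and for $k=4$ and $|V(D)|\ge11$ (see the end of Section \ref{sec:main}). The other cases with $k<10^6$ remain open. The constant $10^6$ has not been optimized.
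}
\end{remark}

Our starting point is the method used by He \cite{He2026} to bound the size of minimal $k$-extendable bipartite graphs.
There, an edge that cannot be deleted is witnessed by a pair of {\em end sets}. Uncrossing forces certain end sets to be disjoint, and disjointness is then turned into a degree count.
Such witnesses go back to Lou \cite{Lou1999} and, for digraphs, to Mader \cite{Mader1985}.
We apply the method to arcs that cannot be reversed or deleted.
Theorem \ref{thm:main} needs in addition a random orientation of edge-disjoint 4-cycles. A random orientation of edge-disjoint paths and cycles of digons was used earlier in \cite{BW2026}.

Section \ref{sec:pre} collects notation and the properties of end sets. Theorems \ref{thm:main} and \ref{thm:52} are proved in Section \ref{sec:main}, and Theorem \ref{thm:8k} in Section \ref{sec:8k}.

\section{Preliminaries}\label{sec:pre}
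We write $N_D^+(v)$ and $N_D^-(v)$ for the sets of out-neighbors and in-neighbors of $v$ in $D$, and $d_D^+(v)$ and $d_D^-(v)$ for their sizes.
The subdigraph induced by $X$ is $D[X]$. The {\em converse} of $D$ is obtained by reversing all arcs.
The {\em digon graph} of $D$ is the simple graph on $V(D)$ whose edges correspond to the digons of $D$.
An orientation of a graph is {\em balanced} if the in-degree and the out-degree of each vertex differ by at most one. By Euler's theorem, every graph has a balanced orientation.

Let $(X,Y)$ be an ordered pair of disjoint subsets of $V(D)$. Its {\em separator} is $V(D)\setminus(X\cup Y)$, and its {\em order} is the size of the separator.
The pair is a {\em split} of $D$ if $X$ and $Y$ are nonempty and $D$ has no arc from $X$ to $Y$.
A digraph with more than $k$ vertices is $k$-strong if and only if all its splits have order at least $k$.

As in \cite{FJ1995}, two pairs $(X,Y)$ and $(X',Y')$ are uncrossed into their {\em meet} $(X\cap X',Y\cup Y')$ and their {\em join} $(X\cup X',Y\cap Y')$.
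Let $S,S',S_\wedge,S_\vee$ be the separators of these four pairs, in this order. Each vertex lies in as many of $S_\wedge,S_\vee$ as of $S,S'$. Hence, for any weights $\omega$ on the vertices,
\begin{equation}\label{eq:mod}
\omega(S_\wedge)+\omega(S_\vee)=\omega(S)+\omega(S').
\end{equation}

For an arc $uv$ of $D$, a split $(X,Y)$ of $D-uv$ with $u\in X$ and $v\in Y$ is called a {\em pair of end sets} of $uv$.

\begin{lem}\label{lem:end1}
Let $(X,Y)$ be a split of a tournament $T$, and let $x\in X$ and $y\in Y$ satisfy
\begin{equation}\label{eq:xy}
d^-_{T[X]}(x)>k-|Y|\quad\mbox{and}\quad d^+_{T[Y]}(y)>k-|X|.
\end{equation}
If $(X',Y')$ is a pair of end sets of $yx$ of order less than $k$, then the meet and the join of $(X,Y)$ and $(X',Y')$ are splits of $T$.
\end{lem}
\begin{proof}
Let $S'$ be the separator of $(X',Y')$.
The tournament $T$ contains all arcs from $Y$ to $X$, and $yx$ is its only arc from $X'$ to $Y'$. So $X\cap Y'=\{x\}$ and $X'\cap Y=\{y\}$.
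In particular, an out-neighbor of $y$ in $Y$ lies neither in $X'$ nor in $Y'$, and hence lies in $S'$.

If $X\cap X'=\emptyset$, then also $X\setminus\{x\}\subseteq S'$. This gives $|S'|\ge|X|-1+d^+_{T[Y]}(y)\ge k$, a contradiction.
Thus $X\cap X'\neq\emptyset$, and $Y\cap Y'\neq\emptyset$ by symmetry.
The only arc that could go from the first set to the second set of the meet or of the join is $yx$. It does not, since $y\notin X\cap X'$ and $x\notin Y\cap Y'$.
\end{proof}

\begin{lem}\label{lem:end2}
Let $uv$ and $vu$ be arcs of a semicomplete digraph $D$. Let $(X,Y)$ and $(X',Y')$ be pairs of end sets of $uv$ and $vu$, with separators $S$ and $S'$, respectively. Then one of the following holds.\\
{\rm (i)} The meet and the join of the two pairs are splits of $D$.\\
{\rm (ii)} $X\setminus\{u\}\subseteq S'$, $X'\setminus\{v\}\subseteq S$ and $N_D^+(u)\cup N_D^+(v)\subseteq S\cup S'\cup\{u,v\}$.\\
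{\rm (iii)} $N_D^-(u)\cup N_D^-(v)\subseteq S\cup S'\cup\{u,v\}$.
\end{lem}
\begin{proof}
A vertex of $X\cap Y'$ other than $u$ would not be adjacent to $v$. So $X\cap Y'=\{u\}$, and likewise $X'\cap Y=\{v\}$.
We have $N_D^+(u)\subseteq X\cup S\cup\{v\}$ and $N_D^+(v)\subseteq X'\cup S'\cup\{u\}$. Hence (ii) holds if $X\cap X'=\emptyset$. Symmetrically, (iii) holds if $Y\cap Y'=\emptyset$.
If both intersections are nonempty, then (i) holds, because neither of them contains $u$ or $v$.
\end{proof}

We also need the bounded differences inequality.

\begin{thm}[\cite{McDiarmid1989}]\label{thm:McD}
Let $Z$ be a function of finitely many independent random variables, and suppose that changing the $i$th variable changes $Z$ by at most $c_i$. If $\sum_ic_i^2\le C$ and $C,t>0$, then $\Pr(Z\le\mathbb{E}Z-t)\le\exp(-2t^2/C)$.
\end{thm}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:52}}\label{sec:main}
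Fix $k\ge1$. We call a tournament {\em $\tau$-good} if every split $(X,Y)$ of order less than $k$ satisfies $|X|,|Y|\ge\tau$.
Suppose that all in-degrees and out-degrees of a tournament $T$ are at least $\delta$, and let $(X,Y)$ be a split of order less than $k$. Some vertex of $X$ has at most $(|X|-1)/2$ out-neighbors in $X$, so $\delta\le(|X|-1)/2+k-1$. The same bound holds for $Y$, using in-degrees. Therefore,
\begin{equation}\label{eq:good}
T\mbox{ is }(2\delta-2k+3)\mbox{-good}.
\end{equation}
We first show that splits with two large sets can be removed by reversing one arc at a time.

\begin{lem}\label{lem:reverse}
Let $D$ be a $(2k-1)$-strong semicomplete digraph of order $n$. Let $\tau\ge k/2+1$ satisfy $\max\{2\tau,n-k+1\}\ge(3k+3)/2$.
If $D$ contains a spanning $\tau$-good tournament, then it contains a spanning $k$-strong tournament.
\end{lem}
\begin{proof}
Choose a spanning $\tau$-good tournament $T$ of $D$ so that the minimum order $s$ of a split is as large as possible and, subject to this, the number of splits of order $s$ is as small as possible.
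Assume that $s<k$, and take a split $(X,Y)$ of order $s$ with $|X|$ minimum. Then
\begin{equation}\label{eq:XY}
|X|,|Y|\ge k/2+1\quad\mbox{and}\quad|X|+|Y|\ge(3k+3)/2.
\end{equation}
Let
\[
X_1:=\{x\in X:d^-_{T[X]}(x)\le k-|Y|\},\qquad Y_1:=\{y\in Y:d^+_{T[Y]}(y)\le k-|X|\}.
\]
If $X_1\neq\emptyset$, then $T[X_1]$ has a vertex of in-degree at least $(|X_1|-1)/2$, and so $|X_1|\le2(k-|Y|)+1$. Similarly, $|Y_1|\le2(k-|X|)+1$ if $Y_1\neq\emptyset$.
By \eqref{eq:XY}, each of these two bounds is at most $k-1$, and so is their sum. Hence $|X_1|+|Y_1|\le k-1$.
Moreover, \eqref{eq:XY} gives $|X|+2|Y|>2k+1$, so $X_1\neq X$. Likewise, $Y_1\neq Y$.

The pair $(X\setminus X_1,Y\setminus Y_1)$ has order at most $2k-2$, so it is not a split of $D$. Thus $D$ has an arc $xy$ with $x\in X$ and $y\in Y$ satisfying \eqref{eq:xy}.
Let $T'$ be the spanning tournament of $D$ obtained from $T$ by replacing $yx$ with $xy$. Note that $(X,Y)$ is not a split of $T'$.

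Consider a split $(X',Y')$ of $T'$ of order $s'<k$ that is not a split of $T$. It is a pair of end sets of $yx$ in $T$.
By Lemma \ref{lem:end1} and \eqref{eq:mod}, its meet and join with $(X,Y)$ are splits of $T$ whose orders add up to $s+s'$.
The join has order at least $s$. The meet has order at least $s+1$, because $x\notin X\cap X'$ and $|X|$ is minimum.
It follows that $s'>s$, and that both the meet and the join have order at most $s'<k$.
As $T$ is $\tau$-good, we get $|X'|\ge|X\cap X'|\ge\tau$ and $|Y'|\ge|Y\cap Y'|\ge\tau$.

So $T'$ is $\tau$-good, has no split of order less than $s$, and has fewer splits of order $s$ than $T$. This contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:52}]
Let $D$ be a $\lfloor5k/2\rfloor$-strong semicomplete digraph of order $n$. Then $n\ge(5k+1)/2$, that is, $n-k+1\ge(3k+3)/2$.
The single arcs, together with a balanced orientation of the digon graph, form a spanning tournament whose in-degrees and out-degrees are at least $\lfloor5k/4\rfloor\ge(5k-3)/4$.
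This tournament is $((k+3)/2)$-good by \eqref{eq:good}, so Lemma \ref{lem:reverse} applies.
\end{proof}

For the rest of this section, $D$ is a $(2k-1)$-strong semicomplete digraph of order $n=2k+h$ with $h\ge1$, and $G$ is its digon graph.
Let $s^+(v)$ and $s^-(v)$ be the numbers of single arcs leaving and entering $v$, and let
\[
\varphi^{\pm}(v):=2s^{\pm}(v)+d_G(v)-2k=d_D^{\pm}(v)+s^{\pm}(v)-2k.
\]
We have $s^+(v)+s^-(v)+d_G(v)=n-1$ and $s^+(v)=n-1-d_D^-(v)\le h$. Hence
\begin{equation}\label{eq:phi}
\varphi^+(v)+\varphi^-(v)=2h-2\ge0\quad\mbox{and}\quad-1\le\varphi^+(v)\le2h-1.
\end{equation}
A balanced orientation of $G$ gives $v$ out-degree at least $k$ unless $\varphi^+(v)=-1$. The next two lemmas deal with such vertices, using only a bounded number of digons at each vertex.

\begin{lem}\label{lem:paths}
Let $Q:=\{v:\varphi^+(v)=-1\}$ and $R:=\{v:\varphi^+(v)\ge1\}$. Then $G$ contains $|Q|$ vertex-disjoint paths from $Q$ to $R$.
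\end{lem}
\begin{proof}
We may assume that $Q\neq\emptyset$. Every $v\in Q$ has $s^+(v)=0$ and $d_G(v)=2k-1$.
Let $W:=V(D)\setminus R$. Let $\sigma$ be the number of single arcs from $W$ to $R$, and $\gamma$ the number of edges of $G$ between $W$ and $R$.
Each pair of vertices of $W$ contributes $2$ to $\sum_{v\in W}(2s^+(v)+d_G(v))$. Since $\sum_{v\in W}\varphi^+(v)=-|Q|$, we obtain
\begin{equation}\label{eq:W}
|W|(2k+1-|W|)=|Q|+2\sigma+\gamma.
\end{equation}
In particular, $|W|\le2k$ and $R\neq\emptyset$.

Suppose first that $|W|=2k$. As $D$ is $(2k-1)$-strong, it has at least $2k-1$ arcs from $W$ to $R$, that is, $\sigma+\gamma\ge2k-1$.
By \eqref{eq:W}, $|Q|=1$ and $\gamma=2k-1>0$.
In $G$, the vertex of $Q$ either has a neighbor in $R$, or is adjacent to all other vertices of $W$, one of which has a neighbor in $R$. This gives the required path.

Now suppose that $|W|\le2k-1$. Summing $\varphi^+$ over $V(D)$ gives $n(n-1)-2kn=n(h-1)$. So by \eqref{eq:phi},
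\[
(2h-1)|R|\ge n(h-1)+|Q|\ge(|R|+|Q|)(h-1)+|Q|,
\]
and hence $|R|\ge|Q|$.
Let $\emptyset\neq Q'\subseteq Q$, and let $R'$ be the set of vertices of $R$ adjacent in $G$ to a vertex of $Q'$.
If $R'=R$, then $|R'|\ge|Q'|$.
Otherwise $(Q',R\setminus R')$ is a split of $D$. Then $|W|-|Q'|+|R'|\ge2k-1$, and again $|R'|\ge|Q'|$.
By Hall's theorem, $G$ has a matching of $Q$ into $R$.
\end{proof}

\begin{lem}\label{lem:K}
There is an orientation $K$ of a spanning subgraph of $G$ of maximum degree at most $4$ such that, for every vertex $v$,
\[
-\varphi^+(v)\le d_K^+(v)-d_K^-(v)\le\varphi^-(v).
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:paths} to $D$ and to its converse, and let $F$ be the spanning subgraph of $G$ formed by the edges of the two families of paths. Then $F$ has maximum degree at most $4$.
We combine the two families by the standard linking argument for flows.

By a {\em flow} we mean a function $f$ on the ordered pairs of adjacent vertices of $F$ with $f(u,v)=-f(v,u)\in\{-1,0,1\}$. Write $f(v):=\sum_wf(v,w)$.
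Sending one unit along each path of the first family gives a flow with $f(v)\ge-\varphi^+(v)$ for all $v$.
Sending one unit backwards along each path of the second family gives a flow $f_0$ with $f_0(v)\le\varphi^-(v)$ for all $v$.
Among the flows with $f(v)\ge-\varphi^+(v)$ for all $v$, choose $f$ to minimize $\sum|f(u,v)-f_0(u,v)|$.

Assume that $f(z)>\varphi^-(z)$ for some $z$. Then $f(z)>f_0(z)$. So $F$ contains a path from $z$ to a vertex $z'$ with $f(z')<f_0(z')$ such that $f>f_0$ on every step.
Decrease $f$ by one along this path. Among the values $f(v)$, only $f(z)$ decreases, and it remains at least $\varphi^-(z)\ge-\varphi^+(z)$ by \eqref{eq:phi}. This contradicts the choice of $f$.
Thus the arcs $uv$ with $f(u,v)=1$ form the required $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K$ as in Lemma \ref{lem:K}, and delete its edges from $G$. In the remaining graph, choose a maximal family $\mathcal C$ of edge-disjoint 4-cycles.
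The edges still left form a graph with no 4-cycle; let $L$ be a balanced orientation of it.
Give each member of $\mathcal C$ one of its two cyclic orientations, uniformly and independently at random.
These cycles, $K$, $L$ and the single arcs of $D$ form a spanning tournament $T$.

For every outcome and every vertex $v$, we have
\[
2d_T^+(v)\ge2s^+(v)+d_G(v)+d_K^+(v)-d_K^-(v)-1,
\]
and the analogous inequality holds for in-degrees. So by Lemma \ref{lem:K},
\begin{equation}\label{eq:deg}
d_T^{\pm}(v)\ge k\quad\mbox{and}\quad2d_T^{\pm}(v)\ge d_D^{\pm}(v)-5.
\end{equation}

Let $U:=\{v:d_D^+(v)<4k\}$. Since $D[U]$ is semicomplete, $|U|\le8k$.
For $J\subseteq U$, let $Z_J$ be the number of vertices outside $J$ that have an in-neighbor in $J$ in $T$.

\begin{claim}
If $J\subseteq U$ and $1\le j:=|J|\le15$, then
\[
\Pr\Big(Z_J\le\frac{2kj}{j+1}-3j-\frac{k}{10}\Big)\le e^{-k/3000}.
\]
\end{claim}
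\begin{proof}
For $w\notin J$, let $\nu_w$ be the number of $x\in J$ such that $xw$ is a single arc or an edge of a member of $\mathcal C$. Let $\lambda_w$ be the number of $x\in J$ such that $xw$ is an arc of $L$. Then $\nu_w+\lambda_w\le j$.

For $x\in J$, count each single arc leaving $x$ once, each edge of a member of $\mathcal C$ at $x$ once, and each arc of $L$ leaving $x$ twice.
As $L$ is balanced and at most four arcs of $K$ meet $x$, the total is at least $d_D^+(x)-5\ge2k-6$. The other vertices of $J$ account for at most $2(j-1)$ of it.
Also, any two vertices have at most one common out-neighbor in $L$. Hence
\begin{equation}\label{eq:nu}
\sum_{w\notin J}(\nu_w+2\lambda_w)\ge j(2k-2j-4)\quad\mbox{and}\quad\sum_{w\notin J}\binom{\lambda_w}{2}\le\binom j2.
\end{equation}

Let $p_w$ be the probability that $w$ has an in-neighbor in $J$. We show that
\begin{equation}\label{eq:pw}
(j+1)p_w\ge\nu_w+2\lambda_w-\binom{\lambda_w}{2}.
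\end{equation}
If $\lambda_w\ge1$, then $p_w=1$, and the right-hand side is at most $j+\lambda_w-\binom{\lambda_w}{2}\le j+1$.
Let $\lambda_w=0$. If $\nu_w$ counts a single arc, or two edges of the same member of $\mathcal C$, then again $p_w=1$.
Otherwise, the $\nu_w$ edges are oriented independently, and $p_w=1-2^{-\nu_w}\ge\nu_w/(\nu_w+1)\ge\nu_w/(j+1)$.
This proves \eqref{eq:pw}. Summing it over $w$ and using \eqref{eq:nu}, we get
\[
\mathbb{E}Z_J\ge\frac{j}{j+1}\Big(2k-2j-4-\frac{j-1}{2}\Big)\ge\frac{2kj}{j+1}-3j.
\]

Reversing a member of $\mathcal C$ that has $i$ vertices in $J$ changes $Z_J$ by at most $\min\{i,4-i\}$, whose square is at most $2i$.
Each vertex of $U$ lies on fewer than $2k$ members of $\mathcal C$. So these squares add up to at most $4jk\le60k$.
The claim now follows from Theorem \ref{thm:McD} with $C=60k$ and $t=k/10$.
\end{proof}

Apply the Claim to all $J\subseteq U$ with $|J|\in\{3,15\}$, and do the same for the converses of $D$ and $T$.
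This gives at most $(8k)^{15}$ events, and $(8k)^{15}e^{-k/3000}<1$ for $k\ge10^6$. Fix an outcome $T$ in which none of them occurs. Then, for $J\subseteq U$,
\begin{equation}\label{eq:ZJ}
Z_J>1.4k-9\ \mbox{ if }|J|=3,\qquad Z_J>1.775k-45\ \mbox{ if }|J|=15.
\end{equation}

Let $(X,Y)$ be a split of $T$ whose separator $S$ has fewer than $k$ vertices, and assume that $|X|<(3k+3)/4$.
Then $|X\cup S|<1.75k$, and $X\cup S$ contains all out-neighbors in $T$ of the vertices of $X$.
By \eqref{eq:deg}, every $x\in X$ has $d_D^+(x)<3.5k+5<4k$, so $X\subseteq U$.
By \eqref{eq:good} and \eqref{eq:deg}, $|X|\ge3$.
Applying \eqref{eq:ZJ} to three vertices of $X$ gives $|X|+k-1>1.4k-9$, and so $|X|\ge15$.
Applying it to fifteen vertices of $X$ gives $|X\cup S|>1.775k-45>1.75k$, a contradiction.

Thus $|X|\ge(3k+3)/4$, and the same argument in the converse gives $|Y|\ge(3k+3)/4$.
Hence $T$ is $((3k+3)/4)$-good, and the theorem follows from Lemma \ref{lem:reverse}.
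\end{proof}

The proof of \eqref{eq:deg} is valid for every $k$, so by \eqref{eq:good} the tournament $T$ is always 3-good. Lemma \ref{lem:reverse} with $\tau=3$ therefore proves Conjecture \ref{conj:BJ} for $k\le3$, and for $k=4$ and $n\ge11$.

\section{Proof of Theorem \ref{thm:8k}}\label{sec:8k}
We argue by induction, identifying the two vertices of a digon. To preserve the connectivity hypothesis, the new vertex has to count twice.
Accordingly, each vertex in this section is either {\em light}, of weight $1$, or {\em heavy}, of weight $2$. The weight of a set $S$ is denoted by $\omega(S)$, and its sets of light and heavy vertices by $S_1$ and $S_2$.
A digon is {\em light} if both its vertices are light.
Theorem \ref{thm:8k} is the case of the following lemma in which all vertices are light.

\begin{lem}\label{lem:weighted}
Let $D$ be a semicomplete digraph with $\omega(V(D))\ge8k$ in which the separator of every split has weight at least $2k$. Then a $k$-strong digraph can be obtained from $D$ by deleting one arc from each light digon.
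\end{lem}
\begin{proof}
Note that $|V(D)|\ge4k$. We use induction on the number of light digons. If there is none, then $D$ itself is as required, since all its splits have order at least $k$.
If the hypothesis survives the deletion of an arc of a light digon, we apply induction. So we may assume that each such arc has a pair of end sets whose separator has weight at most $2k-1$.

Apply Lemma \ref{lem:end2} to a light digon. By \eqref{eq:mod}, case (i) cannot occur. So either both vertices $z$ of the digon satisfy $\omega(N_D^+(z))\le4k-1$, or both satisfy $\omega(N_D^-(z))\le4k-1$.
No light vertex satisfies both inequalities, because $\omega(V(D))\ge8k$.
Let $\Lambda$ be the set of vertices that lie in a light digon and satisfy the first inequality. Passing to the converse if necessary, we may assume that $\Lambda\neq\emptyset$.
A light digon that meets $\Lambda$ lies in $\Lambda$. For $z\in\Lambda$, the vertices outside $N_D^+(z)\cup\{z\}$ have total weight at least $4k$. Hence
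\begin{equation}\label{eq:in}
\mbox{at least $2k$ single arcs enter each vertex of $\Lambda$.}
\end{equation}

For $z\in\Lambda$, let $e(z)$ be the number of heavy out-neighbors of $z$, let $s(z)$ be the number of single arcs from $z$ to light vertices, and let $\Gamma(z)$ be the set of vertices forming a light digon with $z$.
Since $N_D^+(z)$ is the separator of a split,
\begin{equation}\label{eq:wdeg}
2e(z)+s(z)+|\Gamma(z)|\ge2k.
\end{equation}
Choose $u\in\Lambda$ with $s(u)$ minimum. Then choose $v\in\Gamma(u)$ that sends at most $(|\Gamma(u)|-1)/2$ single arcs to $\Gamma(u)$; such a vertex exists by averaging.

Let $D^*$ be obtained from $D$ by identifying $u$ and $v$ into one heavy vertex, discarding loops and repeated arcs.
It is semicomplete and has fewer light digons than $D$. Each of its splits gives a split of $D$ whose separator has the same weight.
By induction, deleting one arc from each light digon of $D^*$ gives a $k$-strong digraph $H^*$.

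We now construct a spanning subdigraph $H$ of $D$. First delete the arcs that were deleted from $D^*$. Next consider a light vertex $w\notin\{u,v\}$.
If $D$ contains neither of the directed paths $uwv$ and $vwu$, then $w$ forms no digon with $u$ or $v$, and we do nothing.
Otherwise we select one of these paths in $D$, and delete the reverses of its two arcs when they are present. Call $w$ {\em free} if both paths are available.
Whatever the selections, the digon on $\{u,v\}$ is the only light digon of $H$, and identifying $u$ and $v$ in $H$ gives $H^*$. Moreover,
\begin{equation}\label{eq:share}
N_H^+(u)\cup N_H^+(v)=N_D^+(u)\cup N_D^+(v).
\end{equation}

\begin{claim}
The paths can be selected so that $H$ is $k$-strong.
\end{claim}
\begin{proof}
Let $a:=d_H^+(u)-1$ and $b:=d_H^+(v)-1$.
By \eqref{eq:share}, the number of light vertices outside $\{u,v\}$ in $N_H^+(u)\cup N_H^+(v)$ is at least $s(z)+|\Gamma(z)|-1$ for each $z\in\{u,v\}$. So by \eqref{eq:wdeg}, every selection satisfies
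\begin{equation}\label{eq:ab}
a+b\ge\sum_{z\in\{u,v\}}\Big(e(z)+\frac{s(z)+|\Gamma(z)|-1}{2}\Big)\ge2k-1.
\end{equation}

Suppose that $uwv$ is selected for every free $w$. Then an arc $uw$ is deleted only if $w\in\Gamma(u)$ and $vw$ is a single arc. By the choice of $v$ and \eqref{eq:wdeg},
\[
a\ge e(u)+s(u)+\frac{|\Gamma(u)|-1}{2}\ge k-\frac12.
\]
Suppose instead that $vwu$ is selected for every free $w$. Then an arc $vw$ is deleted only if $w\in\Gamma(v)\setminus\{u\}$ and $uw$ is a single arc. By the choice of $u$, there are at most $\min\{|\Gamma(v)|-1,s(u)\}\le(|\Gamma(v)|-1+s(v))/2$ such arcs. Thus
\[
b\ge e(v)+\frac{s(v)+|\Gamma(v)|-1}{2}\ge k-\frac12.
\]
Start from the second selection, and switch the free vertices one at a time until $a\ge k-1$. Each switch increases $a$ by one. If any switch is made, then we stop with $a=k-1$, and $b\ge k$ by \eqref{eq:ab}.
So we may assume that $d_H^+(u),d_H^+(v)\ge k$. By \eqref{eq:in}, we also have $d_H^-(u),d_H^-(v)\ge2k$.

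Let $(X,Y)$ be a split of $H$ of order less than $k$. By these degree bounds, neither $X$ nor $Y$ is $\{u\}$ or $\{v\}$.
If the separator meets $\{u,v\}$, then $(X\setminus\{u,v\},Y\setminus\{u,v\})$ is a split of $H^*$ of order less than $k$.
Otherwise $u$ and $v$ lie both in $X$ or both in $Y$, as they form a digon, and identifying them gives such a split. Both cases are impossible, since $H^*$ is $k$-strong.
\end{proof}

Fix $H$ as in the Claim. It suffices to show that $H-uv$ or $H-vu$ is $k$-strong.
If neither is, then $uv$ and $vu$ have pairs of end sets $(X,Y)$ and $(X',Y')$ in $H$ whose separators $S$ and $S'$ have at most $k-1$ vertices each.
Apply Lemma \ref{lem:end2} to $H$. Case (i) contradicts \eqref{eq:mod} with unit weights, and case (iii) contradicts $d_H^-(u)\ge2k$. So case (ii) holds.

Let $A:=\{u\}\cup X_2$, and let $w\notin A\cup\{v\}$ be an out-neighbor in $D$ of a vertex of $A$.
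No arc at a heavy vertex was deleted. Hence, if $w$ is heavy, then $w\in S_2$.
If $w$ is light and has an in-neighbor in $X_2$, then $w\in(X\setminus\{u\})\cup S\subseteq S\cup S'$.
If $w$ is light and $w\in N_D^+(u)$, then $w\in S\cup S'$ by \eqref{eq:share} and (ii).
Therefore, all out-neighbors of $A$ in $D$ outside $A$ belong to $S_2\cup S_1\cup S'_1\cup\{v\}$.
This set and $A$ are contained in $S\cup S'\cup\{u,v\}$, which has at most $2k<|V(D)|$ vertices. So the out-neighbors of $A$ outside $A$ form the separator of a split of $D$, and
\[
2k\le2|S_2|+|S_1|+|S'_1|+1.
\]
The same argument for $\{v\}\cup X'_2$ gives $2k\le2|S'_2|+|S_1|+|S'_1|+1$.
Adding the two inequalities, we obtain $4k\le2|S|+2|S'|+2\le4k-2$, a contradiction.
\end{proof}

\end{document}
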